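\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof that Greedy Spanners Have Sublinear Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le and Than proved that every $k$-vertex subgraph of the greedy $(1+\eps)$-spanner in $\R^d$ has a balanced separator with $O(k^{1-1/d})$ vertices, computable in expected linear time. Their theorem also covers unit ball graphs and, with a better exponent, point sets of small fractal dimension.

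We give a short, self-contained proof of the whole theorem. We cut the graph with a random ball and rank the vertices by their probability of entering the separator. One application of the pigeonhole principle shows that the $j$-th largest probability is $O(j^{-1/d})$, and the size bound follows by summing over $j$. The simpler argument is also sharper: it lowers the coefficient of $k^{1-1/d}$ from $2^{O(d)}\eps^{1-2d}$ to $O(\eps^{-2})$, independently of the dimension.
\end{abstract}

\section{Introduction}

A spanning subgraph of an edge-weighted graph $G$ is a \emph{$t$-spanner} if it preserves all distances of $G$ up to a factor of $t$. The \emph{greedy algorithm} of Alth\"ofer et al.~\cite{ADDJS93} builds one by scanning the edges from shortest to longest. It keeps an edge of length $\ell$ exactly when the edges kept so far contain no path of length at most $t\ell$ between its endpoints. For points in $\R^d$ and fixed $d$ and $t=1+\eps$, the resulting \emph{greedy spanner} has bounded degree, and its weight is within a constant factor of that of a minimum spanning tree; see~\cite{NS07}.

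Divide-and-conquer algorithms need a further property: every subgraph should have a small balanced separator~\cite{LT80}. Small separators were first obtained for non-greedy spanners, by Smith and Wormald~\cite{SW98}, Abam and Har-Peled~\cite{AH10}, F\"urer and Kasiviswanathan~\cite{FK12}, and Sidiropoulos and Sridhar~\cite{SS17}. Eppstein and Khodabandeh~\cite{EK21} handled the greedy spanner in the plane by analyzing its edge crossings. Le and Than~\cite{LT24} then proved the optimal bound $O(k^{1-1/d})$ for $k$-vertex subgraphs in every fixed dimension. Their theorem has since been used to construct spanners of small treewidth and pathwidth~\cite{BRS24,BRS26}. We know of no other proof of it.

The proof in~\cite{LT24} counts cut edges. Its central notion is that of a \emph{$\tau$-lanky} graph, in which, for every $r\ge0$, at most $\tau$ edges of length at least $r$ have exactly one endpoint in any given vertex-centered ball of radius $r$. Lankiness of the greedy spanner is derived from a trigonometric estimate in cones and a covering argument, with a further argument for unit ball graphs. The separator comes from a ball of random radius, located by a lemma of Har-Peled and Mendel~\cite{HM06}. The edges that it cuts are divided into short ones, long ones, and logarithmically many intermediate scales. The first group is bounded through the degree, the second through lankiness, and each intermediate scale through a net of its own.

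In contrast, the separator theorem for systems of balls of bounded ply~\cite{MTTV97} has a proof of a few lines, due to Har-Peled~\cite{HP11} and recently refined by Fox and Tidor~\cite{FT26}. That proof needs a bound on the total volume of the balls. It does not directly give the theorem for greedy spanners, because the ply bound in~\cite{LT24} for the balls spanned by greedy edges grows with the logarithm of the spread of the point set.

\begin{question}\label{q:short}
Is there a comparably short proof for greedy spanners, including the cases of unit ball graphs and small fractal dimension?
\end{question}

\subsection{Our Contributions}

We answer Question~\ref{q:short} by proving the following theorem from first principles. The only outside result we use is linear-time selection~\cite{BFPRT73}, and it is needed only for the running time.

\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ be finite, let $\eps\in(0,1]$, and let $G$ be the complete graph or a unit ball graph on $P$. Let $H$ be a $k$-vertex subgraph of the greedy $(1+\eps)$-spanner of $G$.
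\begin{enumerate}[noitemsep,label=(\arabic*)]
\item $H$ has a $(1-2^{-O(d)})$-balanced separator of size $O(\eps^{-2}k^{1-1/d})$.
\item If $P$ has fractal dimension $d_f\ge2$, then $H$ has a $(1-2^{-O(d_f)})$-balanced separator of size $O\big(\eps^{-1}(24/\eps)^{d/d_f}\,k^{1-1/d_f}\big)$.
\end{enumerate}
Given $H$, either separator can be computed in expected time $O((24/\eps)^dk)$. The hidden constants are absolute, except that in (2) they depend on the constant in the definition of fractal dimension.
\end{theorem}

For fixed $\eps$ and $d$ this is the main theorem of~\cite{LT24}, with all three of its cases and its running time. The size bound obtained there in place of (1) is $2^{O(d)}\eps^{1-2d}k^{1-1/d}$.

Our analysis of the separator retains just one number per vertex: its \emph{reach}, the length of its longest edge. A ball of random radius in $[R/2,R)$ puts a vertex into the separator with probability at most $2/R$ times its reach. In a greedy spanner, vertices of large reach cannot crowd together. Hence, among any $j$ vertices, one has probability $O(j^{-1/d})$, and the expected size of the separator is
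\[
O\Big(\sum_{j\le k}j^{-1/d}\Big)=O(k^{1-1/d})\qquad(d\ge2).
\]
There is no division of the edges by length, and the size bound does not depend on the degree. Long edges need no special treatment, because a probability never exceeds $1$. The center of the ball is a uniformly random vertex. The geometry of the greedy spanner enters through one vector identity, which treats complete graphs and unit ball graphs together.

The same argument improves the general separator bound $O(\tau n^{1-1/d})$ of~\cite{LT24} for lanky graphs.

\begin{corollary}\label{cor:lanky}
Let $\tau\ge1$. An $n$-vertex $\tau$-lanky graph in a Euclidean or doubling metric of constant dimension $d\ge2$ has a balanced separator of size $O(\tau^{1/d}n^{1-1/d})$, computable in expected time $O(\tau n)$.
\end{corollary}

We do not revisit the further results of~\cite{LT24} on derandomization and on particular spanners in doubling metrics.

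\paragraph{Origin of the ideas.}
The random radius is Har-Peled's~\cite{HP11}, with precursors in~\cite{SW98}, and it is also used in~\cite{SS17,LT24}. From~\cite{LT24} we take the notion of a packable metric. Our Definition~\ref{def:uncrowded} is a relative of their weak lankiness, which also counts vertices, and of low density, for which Har-Peled and Quanrud~\cite{HQ17} proved a separator bound of the same shape as Corollary~\ref{cor:lanky}. Lemma~\ref{lm:balance} is a variant of the ball lemma of~\cite{HM06}. Lemma~\ref{lm:greedy} is a form of the gap property of Chandra, Das, Narasimhan and Soares~\cite{CDNS95}; see also~\cite{Smid09}. Summing pigeonhole bounds of order $j^{-1/d}$ is a classical way to estimate the lengths of tours and trees in the unit cube~\cite{Steele97}. What we add is to apply this summation to the cut probabilities of the vertices, where it replaces the whole analysis of cut edges.

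\section{Preliminaries}

We write $|uv|$ for the distance between two points of a metric space, and $\ball(x,r)$ for the closed ball with center $x$ and radius $r$. The vertices of our graphs are distinct points, and an edge $uv$ has length $|uv|$. For $c<1$, a vertex set $S$ of a $k$-vertex graph $H$ is a \emph{$c$-balanced separator} if no component of $H-S$ has more than $ck$ vertices.

For a finite set $P\subset\R^d$ and $\mu\in(0,\infty]$, let $G_\mu(P)$ be the graph that joins all pairs of $P$ at distance at most $\mu$. This is the complete graph if $\mu=\infty$ and a \emph{unit ball graph} otherwise. The greedy algorithm may break ties arbitrarily. Once it has scanned an edge $xy$, whether or not it keeps the edge, its current graph contains an $x$--$y$ path of length at most $(1+\eps)|xy|$.

A set is \emph{$r$-separated} if its points are pairwise at distance at least $r$. An \emph{$r$-net} of $P$ is an $r$-separated subset that has a point within distance $r$ of each point of $P$. Every maximal $r$-separated subset is an $r$-net.

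\begin{definition}[Packable Metric~\cite{LT24}]
Let $\eta,\delta\ge1$. A metric space is \emph{$(\eta,\delta)$-packable} if, whenever $0<r\le R$, every $r$-separated subset of a ball of radius $R$ has at most $\eta(R/r)^\delta$ points.
\end{definition}

We need three standard examples.
\begin{itemize}
\item $\R^d$ is $(3^d,d)$-packable, since the open balls of radius $r/2$ around the separated points are disjoint and lie in a ball of radius $3R/2$.
\item A set $P\subset\R^d$ has \emph{fractal dimension} $d_f$~\cite{SS17} if, for a constant $C\ge1$, every $r$-net of $P$ has at most $C(R/r)^{d_f}$ points in any ball of radius $R\ge2r$. Such a set is $(C2^{d_f},d_f)$-packable: extend the separated set to a net and double the radius of the ball.
\item A metric has \emph{doubling dimension} $d$ if each ball is covered by at most $2^d$ balls of half its radius. Halving until the radius is below $r/2$ shows that it is $(4^d,d)$-packable.
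\end{itemize}

Packability is used only through the next lemma.

\begin{lemma}\label{lm:parts}
Let $0<s\le R$. In an $(\eta,\delta)$-packable metric, any subset $Y$ of a ball of radius $R$ can be partitioned into at most $\eta(2R/s)^\delta$ parts of diameter at most $s$.
\end{lemma}
\begin{proof}
Take an $(s/2)$-net of $Y$ and assign each point of $Y$ to a nearest net point.
\end{proof}

\section{A Vertex Criterion for Sublinear Separators}

The \emph{reach} $\rho(u)$ of a vertex $u$ is the length of a longest edge at $u$, or $0$ if $u$ is isolated.

\begin{definition}[Uncrowded Graph]\label{def:uncrowded}
Let $m,\gamma\ge1$. A graph is \emph{$(m,\gamma)$-uncrowded} if, for every $s>0$, each vertex set of diameter at most $s$ contains at most $m$ vertices of reach at least $\gamma s$.
\end{definition}

Deleting vertices or edges cannot increase a reach, so subgraphs inherit this property.

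\begin{theorem}\label{thm:criterion}
Let $H=(V,E)$ be an $(m,\gamma)$-uncrowded graph with $k$ vertices in an $(\eta,\delta)$-packable metric, and put
\[
\lambda=\eta4^\delta,\qquad b=4\gamma(m\eta)^{1/\delta}\sum_{j=1}^kj^{-1/\delta}.
\]
Then $H$ has a $(1-\frac1{4\lambda})$-balanced separator of size at most $2b$. Given $H$ and the parameters, one can find it with $O(k)$ distance evaluations and $O(k+|E|)$ further time, both in expectation.
\end{theorem}

For $\delta\ge2$ the sum is at most $\int_0^kx^{-1/\delta}\,dx\le2k^{1-1/\delta}$, so
\begin{equation}\label{eq:size}
2b\le16\gamma(m\eta)^{1/\delta}k^{1-1/\delta}.
\end{equation}

If $k=1$ we take the separator $V$, so assume $k\ge2$. For $a\in V$, let $R_a>0$ be the least radius for which $\ball(a,R_a)$ contains more than $k/2$ vertices.

\begin{tcolorbox}
\textbf{Random Cut.} Choose a vertex $a\in V$, and then a radius $r\in[R_a/2,R_a)$, uniformly at random. Let $A=V\cap\ball(a,r)$, and let $S$ be the set of vertices of $A$ that have a neighbor outside $A$.
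\end{tcolorbox}

We bound first the size of $S$ and then its balance.

\begin{lemma}\label{lm:size}
For every fixed center $a$, the expected size of $S$ is at most $b$.
\end{lemma}
\begin{proof}
Write $R=R_a$. If $u\in S$, then $|au|\le r<|au|+\rho(u)$ by the triangle inequality. Therefore $\Pr[u\in S]\le2\rho(u)/R$.

List the vertices that have positive probability of lying in $S$ as $u_1,u_2,\dots$, so that their probabilities satisfy $p_1\ge p_2\ge\cdots$. All of them lie in $\ball(a,R)$. Fix $j$ and put $s=p_jR/(2\gamma)$, so that $0<s\le R$. Each of $u_1,\dots,u_j$ has reach at least $p_jR/2=\gamma s$. Lemma~\ref{lm:parts} splits these $j$ vertices into at most $\eta(4\gamma/p_j)^\delta$ parts of diameter at most $s$, and each part has at most $m$ vertices because $H$ is uncrowded. Thus
\[
j\le m\eta\,(4\gamma/p_j)^\delta,\qquad\text{that is,}\qquad p_j\le4\gamma(m\eta)^{1/\delta}j^{-1/\delta}.
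\]
Summing over $j$ gives $\mathbb{E}|S|\le b$.
\end{proof}

\begin{lemma}\label{lm:balance}
For at least $k/4$ vertices $a$, the ball $\ball(a,R_a/2)$ contains at least $k/(4\lambda)$ vertices.
\end{lemma}
\begin{proof}
Let $o\in V$ minimize $R_o$. By Lemma~\ref{lm:parts}, the more than $k/2$ vertices in $\ball(o,R_o)$ split into at most $\lambda$ parts of diameter at most $R_o/2$. The parts with fewer than $k/(4\lambda)$ vertices hold at most $k/4$ vertices in total, so the remaining parts hold at least $k/4$. If $a$ belongs to a remaining part, then $\ball(a,R_a/2)$ contains that entire part, since $R_a\ge R_o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Repeat Random Cut until $|A|\ge k/(4\lambda)$ and $|S|\le2b$. By Lemma~\ref{lm:balance}, Lemma~\ref{lm:size} and Markov's inequality, each trial succeeds with probability at least $\frac14\cdot\frac12$. Every component of $H-S$ lies inside $A$ or inside $V\setminus A$. We have $|A|\le k/2$ because $r<R_a$, and in a successful trial $|V\setminus A|\le(1-\frac1{4\lambda})k$. So $S$ has the required balance. A trial evaluates the $k$ distances from $a$, selects $R_a$ among them in $O(k)$ time~\cite{BFPRT73}, and scans the edges once.
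\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lanky}]
Let $U$ be a vertex set of diameter at most $s$, where $s>0$, and let $x\in U$. An edge of length at least $3s$ with an endpoint in $U$ has that endpoint inside $\ball(x,s)$ and the other outside. There are at most $\tau$ such edges, so the graph is $(\tau,3)$-uncrowded. Lankiness at radius $0$ bounds its degree by $\tau$. Now apply Theorem~\ref{thm:criterion} and~\eqref{eq:size} with $(\eta,\delta)=(4^d,d)$.
\end{proof}

\section{Separators of Greedy Spanners in Euclidean Spaces}

It remains to show that greedy spanners are uncrowded. The reason is that, of two long and nearly parallel edges that start close together, the earlier one makes the later one unnecessary.

\begin{lemma}\label{lm:greedy}
Let $F$ be the greedy $(1+\eps)$-spanner of $G_\mu(P)$, where $P\subset\R^d$ and $\eps\in(0,1]$, and put $m=(24/\eps)^d$. If $s\ge0$ and $U\subseteq P$ has diameter at most $s$, then at most $m$ ordered pairs $(u,v)$ satisfy
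\[
u\in U,\qquad uv\in E(F),\qquad |uv|\ge8s/\eps.
\]
In particular, $F$ is $(m,8/\eps)$-uncrowded and, by the case $s=0$, has maximum degree at most $m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:parts}, the unit vectors of $\R^d$ split into at most $3^d(8/\eps)^d=m$ parts of diameter at most $\eps/4$. If there were more than $m$ pairs, two of them, $(u,v)$ and $(u',v')$, would have their directions in the same part. That is,
\[
v=u+\ell\theta,\qquad v'=u'+\ell'\theta',\qquad\|\theta-\theta'\|\le\eps/4,
\]
where $\theta,\theta'$ are unit vectors and $\ell,\ell'>0$. The two pairs come from different edges, since opposite unit vectors are at distance $2$. Say that $uv$ was added after $u'v'$, so $\ell\ge\ell'$. From the identity
\[
v-v'=(u-u')+(\ell-\ell')\theta+\ell'(\theta-\theta')
\]
and the bound $|uu'|\le s\le\eps\ell'/8$, we obtain
\begin{equation}\label{eq:detour}
|uu'|+|v'v|\le2s+(\ell-\ell')+\frac{\eps\ell'}4\le\ell-\Big(1-\frac\eps2\Big)\ell'\le\ell-\frac{\ell'}{1+\eps},
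\end{equation}
where the last step uses $\eps\le1$.

In particular, $|uu'|$ and $|v'v|$ are both less than $\ell\le\mu$. So each of the pairs $uu'$ and $v'v$ is either a single point or an edge of $G_\mu(P)$ scanned before $uv$. When $uv$ is scanned, the current graph therefore contains a walk from $u$ to $u'$, along the edge $u'v'$, and on to $v$, of length at most
\[
(1+\eps)\big(|uu'|+|v'v|\big)+\ell'\le(1+\eps)\ell
\]
by~\eqref{eq:detour}. The algorithm would then have rejected $uv$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:greedy}, $H$ is $(m,8/\eps)$-uncrowded with $m=(24/\eps)^d$, and it has at most $mk$ edges.

For item (1) with $d\ge2$, apply Theorem~\ref{thm:criterion} and~\eqref{eq:size} with $(\eta,\delta)=(3^d,d)$. Then $(m\eta)^{1/d}=72/\eps$ and $\lambda=12^d$, which gives the stated size and balance. For item (2), do the same in the metric space $P$, with $(\eta,\delta)=(C2^{d_f},d_f)$. Then $(m\eta)^{1/d_f}\le2\sqrt C\,(24/\eps)^{d/d_f}$ and $\lambda=C8^{d_f}$. In both cases the expected time is $O(dk+mk)=O(mk)$.

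Finally, consider item (1) with $d=1$. If a point $x\in P$ lies strictly between the endpoints of an edge $uv$ of $G$, then $ux$ and $xv$ are scanned first, and so $uv$ is rejected. Hence no edge of $H$ passes over a vertex, and a median vertex of $H$ is a $\frac12$-balanced separator, found in $O(k)$ time.
\end{proof}

\end{document}
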